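\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}\ }
\allowdisplaybreaks
\begin{document}

\title[Global Stability and Instability for Small Diffusion]
{Global Stability and Instability of the Positive Steady State for a Nonlocal Population Equation with Small Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive steady state of the Neumann problem for $\partial_tu=d\Delta u+u(a-b\int cu)$ when $d$ is small. Lou and Xin proved its linear stability if the maximum set of $r=a/b$ is of Morse--Bott type and $b$ is constant near it, or if this set is a plateau on which $b$ is constant. For H\"older coefficients, we prove that the steady state is linearly stable and attracts every positive solution, for all small $d$, provided that
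$b=b_*+o(|\log(\max r-r)|^{-1/2})$ near the maximum set for some constant $b_*$. The geometry of this set and the dimension are arbitrary. For analytic data, it suffices that $b$ be constant on the maximum set. The logarithmic condition is sharp: with $O$ in place of $o$, there are fixed coefficients on an interval such that $r$ has a single maximum point and the steady state is unstable along a sequence $d\to0$.
\end{abstract}

\maketitle

\section{Introduction}

When all individuals of a population draw on one common resource, their growth is limited by a weighted total of the density. A basic model for this situation is
\begin{equation}\label{eq:model}
\begin{cases}
\partial_tu=d\Delta u+u\Bigl(a(x)-b(x)\displaystyle\int_\Omega c(y)u(t,y)\dd y\Bigr),&t>0,\ x\in\Omega,\\
\partial_\nu u=0,&t>0,\ x\in\partial\Omega .
\end{cases}
\end{equation}
The habitat or trait space $\Omega\subset\mathbb R^N$ is a bounded domain with smooth boundary, and $d>0$ is the rate of dispersal or mutation. The functions $a$, $b$ and $c$ represent intrinsic growth, sensitivity to crowding, and contribution to crowding. Throughout,
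\[
a,b,c\in C(\overline\Omega),\qquad b,c>0\ \text{ on }\overline\Omega,\qquad \max_{\overline\Omega}a>0 .
\]
For small $d$, problem \eqref{eq:model} then has exactly one positive steady state $u_d^*$.

If $b$ is constant, $u_d^*$ attracts all positive solutions; see Magal and Webb \cite{MW} and Coville \cite{Cov}. The latter paper also treats small perturbations of this case at a fixed diffusion rate. For nonconstant $b$, the limit $d\to0$ has been studied by the Hamilton--Jacobi method \cite{PB,BMP}, which does not determine the behavior as $t\to\infty$ for fixed $d$. Calsina and Cuadrado \cite{CC} obtained local stability for small mutation in related models with integral mutation operators. Coville and Girardin \cite{CG} gave abstract stability criteria and an unstable discrete example.

The closest earlier work is that of Lou and Xin \cite{LX}. Let $M$ be the maximum set of $r=a/b$. They proved linear stability for small $d$ in two cases \cite[Theorem~2.2]{LX}. In the first, $M$ is a finite union of submanifolds from which $r$ decreases quadratically, and $b$ is constant in a whole neighborhood of $M$. In the second, $M$ has interior points and $b$ is constant on $M$. They also constructed Hopf bifurcations from a profile with three maximum points, with coefficients that depend on $d$ \cite[Theorem~2.3]{LX}. These results raise two questions. Is constancy of $b$ on $M$ enough for stability? Is the stability global?

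We show that both answers are affirmative for analytic data. More generally, for H\"older coefficients, $u_d^*$ is linearly and globally stable for small $d$ whenever
\[
b(x)-b_*=o\bigl(|\log(\max r-r(x))|^{-1/2}\bigr)\qquad\text{as }x\to M
\]
for some constant $b_*$. No assumption is made on the shape of $M$, and no spectral gap estimate is used. We also show that $o$ cannot be replaced by $O$, even if $M$ is a single point. Thus the first question has a negative answer in general, and linear and global stability have the same critical modulus.

The proofs compare a Schr\"odinger semigroup at complex and at real times, in a sector of angle $|\log d|^{-1/2}$. For this we adapt the $L^p$ computation of Bakry \cite{Bak} and Liskevich and Perelmuter \cite{LP}, with a time-dependent exponent as in Gross \cite{Gr}. For the nonlinear problem, the comparison shows that the oscillations of $\int cu$ are controlled by the variation of the Rayleigh quotient of $u$. This quotient then serves as an approximate Lyapunov function.

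Section~\ref{sec:main} contains the statements. Linear stability is proved in Section~\ref{sec:linear} and global stability in Section~\ref{sec:global}. The unstable examples are constructed in Section~\ref{sec:unstable}.

\section{Preliminaries and main results}\label{sec:main}

We write $\langle f,g\rangle=\int_\Omega fg$ and $\|\cdot\|$ for the $L^2(\Omega)$ norm. All differential operators carry the Neumann condition. Put $b_-=\min b$, $b_+=\max b$, and
\[
r=\frac ab,\qquad r_*=\max_{\overline\Omega}r>0,\qquad M=\{x\in\overline\Omega:r(x)=r_*\}.
\]
The principal eigenvalue of $d\Delta\psi+a\psi=\lambda b\psi$ is
\begin{equation}\label{eq:var}
\lambda_d=\sup_{0\ne\psi\in H^1(\Omega)}\frac{\langle a\psi,\psi\rangle-d\|\nabla\psi\|^2}{\langle b\psi,\psi\rangle},
\end{equation}
and $\lambda_d\uparrow r_*$ as $d\downarrow0$. When $\lambda_d>0$, the steady state $u_d^*$ is the positive eigenfunction with $\langle c,u_d^*\rangle=\lambda_d$. The linearization at $u_d^*$ is
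\[
\mathcal L_d\varphi=A_d\varphi-bu_d^*\langle c,\varphi\rangle,\qquad A_d=d\Delta+a-\lambda_db,
\]
which has compact resolvent. We say that $u_d^*$ is linearly stable if all eigenvalues of $\mathcal L_d$ have negative real part, and linearly unstable if some eigenvalue has positive real part.

For a constant $b_*>0$, define
\[
\omega(\rho)=\max\{|b(x)-b_*|:x\in\overline\Omega,\ r_*-r(x)\le\rho\}.
\]
We use the following assumptions.

\medskip\noindent$\mathbf{(H_{log})}$. \emph{There is $b_*>0$ such that}
\begin{equation}\label{eq:log}
\omega(\rho)=o\bigl(|\log\rho|^{-1/2}\bigr)\qquad(\rho\to0^+),
\end{equation}
\emph{and $r_*-r(x)\le C|x-x_0|^\alpha$ on $\overline\Omega$ for some $x_0\in M$ and $C,\alpha>0$.}

\medskip\noindent$\mathbf{(H_p)}$. \emph{$M$ has an interior point, and $b=b_*$ on $M$.}

\begin{theorem}\label{thm:linear}
If $(\mathrm H_{\log})$ or $(\mathrm H_{\rm p})$ holds, then $u_d^*$ is linearly stable for all small $d>0$.
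\end{theorem}

Theorem~\ref{thm:linear} contains \cite[Theorem~2.2]{LX}. Indeed, the Morse--Bott hypothesis of that paper implies $(\mathrm H_{\log})$, with $\omega(\rho)=0$ for small $\rho$. The case $(\mathrm H_{\rm p})$ is due to \cite{LX}, and we include it because the same proof applies.

Our main result concerns the nonlinear problem.

\begin{theorem}\label{thm:global}
Let $a,b,c$ be H\"older continuous on $\overline\Omega$, and let \eqref{eq:log} hold for some $b_*>0$. Then there is $d_0>0$ such that, for $0<d<d_0$, the state $u_d^*$ is globally asymptotically stable. More precisely, it is linearly stable, and every solution of \eqref{eq:model} with continuous initial value $u_0\ge0$, $u_0\not\equiv0$, converges to $u_d^*$ in $C(\overline\Omega)$ at an exponential rate.
\end{theorem}

\begin{corollary}\label{cor}
Let $a,b,c$ be H\"older continuous and let $b$ be constant on $M$. The conclusion of Theorem~\ref{thm:global} holds if
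\begin{equation}\label{eq:loj}
r_*-r(x)\ge C^{-1}\dist(x,M)^k\quad\text{on }\overline\Omega
\end{equation}
for some $C,k>0$. In particular, it holds if $\partial\Omega$ is real analytic and $a,b$ are real analytic near $\overline\Omega$.
\end{corollary}

Indeed, \eqref{eq:loj} bounds $\omega(\rho)$ by a multiple of a positive power of $\rho$. In the analytic case, \eqref{eq:loj} is the \L ojasiewicz inequality \cite[Theorem~6.4]{BM}.

Condition \eqref{eq:log} is sharp in both theorems.

\begin{theorem}\label{thm:sharp}
Let $\Omega=(0,1)$ and $c\equiv1$. There are positive functions $a,b\in\bigcap_{\alpha<1}C^\alpha([0,1])$, independent of $d$, such that:
\begin{enumerate}
\item $r$ is Lipschitz, $M$ is a single interior point, and $\omega(\rho)=O(|\log\rho|^{-1/2})$ with $b_*=1$;
\item $u_{d_k}^*$ is linearly unstable for a sequence $d_k\to0^+$.
\end{enumerate}
\end{theorem}

The constancy of $b$ on $M$ cannot be removed from Corollary~\ref{cor} either.

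\begin{proposition}\label{prop}
Let $\Omega=(0,1)$. There are positive real analytic $a,b,c$, independent of $d$, such that $u_d^*$ is linearly unstable for all small $d>0$.
\end{proposition}

We do not decide whether the H\"older assumption in Theorem~\ref{thm:global} can be replaced by the hypotheses of Theorem~\ref{thm:linear}.

We shall use two standard properties of the Neumann heat semigroup and its kernel $p_t$; see \cite{GS} and \cite[Chapter~3]{Lun}. For $0<t\le1$,
\begin{gather}
C^{-1}t^{-N/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-N/2}e^{-|x-y|^2/(Ct)},\label{eq:gauss}\\
\|\Delta e^{t\Delta}f\|_\infty\le Ct^{-1}\|f\|_\infty .\label{eq:analytic}
\end{gather}
In Sections~\ref{sec:linear} and~\ref{sec:global}, we set $\beta=b-b_*$, and $C$ denotes positive constants that depend only on $\Omega,a,b,c$.

\section{Proof of linear stability}\label{sec:linear}

We first establish the semigroup estimate used in both stability proofs.

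\subsection{An estimate at complex times}

Assertion (2) below is a near log-convexity inequality, of the kind studied by Sa\u glam \cite{Sag} in discrete time.

\begin{lemma}\label{lem:complex}
Let $B=d\Delta+q$ with $q\in C(\overline\Omega;\mathbb R)$. Let $0\ne g\in C(\overline\Omega)$ and $T>0$, and put
\[
v(t)=e^{tB}|g|,\qquad V=\max_{0\le t\le2T}\|v(t)\|.
\]
\begin{enumerate}
\item If $\Lambda\ge8$, $|\theta|\le\Lambda^{-1/2}$ and $n\ge0$, then
\[
|e^{(1+i\theta)TB}g|\le e^{8n}v(T)+h\qquad\text{with}\qquad\|h\|\le e^{-n\Lambda}V .
\]
\item The function $Y(t)=\langle c,v(t)\rangle$ satisfies
\[
(\log Y)''(T)\ge-\frac8{T^2}\log\frac{V\|c\|}{Y(T)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U(t)=e^{(1+i\theta)tB}g$ and $F=U/v$. We claim that
\begin{equation}\label{eq:Lp}
\int_\Omega v(T)^2|F(T)|^{p_0}\le V^2\qquad\text{if }p_0\ge4\text{ and }2p_0\theta^2\le1 .
\end{equation}
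Replacing $|g|$ by $|g|+\iota$ in the definition of $v$, and letting $\iota\downarrow0$ at the end, we may assume that $v(0)>0$ and $|F(0)|\le1$. Define
\[
p=p(t)=p_0e^{1-t/T},\qquad Z=v|F|^{p/2},\qquad E=\|Z\|^2,\qquad0\le t\le T .
\]
Then $\theta^2(p-2)\le2$, and
\[
\partial_tF=(1+i\theta)\,d\,v^{-2}\operatorname{div}(v^2\nabla F)+i\theta F\,Bv/v .
\]
The last term does not contribute to $\partial_t|F|$. Where $F\ne0$, write $\nabla F/F=\xi+i\zeta$ with real $\xi,\zeta$. Then
\begin{align*}
\RE\bigl[(1+i\theta)\nabla F\cdot\nabla(|F|^{p-2}\overline F)\bigr]
&=|F|^p\bigl((p-1)|\xi|^2+|\zeta|^2-\theta(p-2)\xi\cdot\zeta\bigr)\\
&\ge\frac p2|F|^p|\xi|^2=\frac2p\bigl|\nabla|F|^{p/2}\bigr|^2 .
\end{align*}
Let $Q(Z)=\langle qZ,Z\rangle-d\|\nabla Z\|^2$. For every positive $\phi$ satisfying the Neumann condition, integration by parts gives
\begin{equation}\label{eq:picone}
\int_\Omega Z^2\frac{B\phi}{\phi}=Q(Z)+d\int_\Omega\phi^2|\nabla(Z/\phi)|^2\ge Q(Z).
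\end{equation}
Differentiating $E$, and using the identity in \eqref{eq:picone} with $\phi=v(t)$, we find
\[
E'\le2Q(Z)-\frac1T\int_\Omega Z^2\log\frac{Z^2}{v(t)^2}.
\]
Now keep $Z=Z(t)$ fixed, take $\phi=v(t')$ in \eqref{eq:picone}, and integrate over $t<t'<t+T$. This gives $2TQ(Z)\le\int Z^2\log(v(t+T)^2/v(t)^2)$. By Jensen's inequality,
\[
TE'\le\int_\Omega Z^2\log\frac{v(t+T)^2}{Z^2}\le E\log\frac{V^2}E .
\]
Since $E(0)\le V^2$, claim \eqref{eq:Lp} follows.

For (1), take $p_0=\Lambda/2$ and $h=|U(T)|\mathbf 1_{\{|F(T)|>e^{8n}\}}$. By \eqref{eq:Lp},
\[
\|h\|^2\le e^{-8n(p_0-2)}V^2\le e^{-2n\Lambda}V^2 .
\]
For (2), we may assume $g\ge0$. For small $\theta\ne0$, take $p_0=1/(2\theta^2)$. H\"older's inequality and \eqref{eq:Lp} give
\[
|Y(T+i\theta T)|\le\int_\Omega cv(T)|F(T)|\le(V\|c\|)^{4\theta^2}Y(T)^{1-4\theta^2}.
\]
Take logarithms and compare the terms of order $\theta^2$.
\end{proof}

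\subsection{The characteristic equation}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We choose $\delta\to0$, $\Lambda\to\infty$ and $\rho>0$, depending on $d$, such that
\begin{equation}\label{eq:param}
r_*-\lambda_d\le\delta,\qquad d\le\delta\le de^\Lambda,\qquad
\Lambda^{1/2}\omega(\rho)+\Lambda^{3/2}\delta/\rho\to0 .
\end{equation}
Under $(\mathrm H_{\log})$, test \eqref{eq:var} with a bump of radius $d^{1/(2+\alpha)}$ at $x_0$. This allows $\delta=Cd^{\alpha/(2+\alpha)}$, $\rho=\delta^{1/2}$ and $\Lambda=|\log d|$. Under $(\mathrm H_{\rm p})$, a fixed test function supported in $M$ allows $\delta=Cd$. We then take $\rho=d^{1/2}$, so that $\omega(\rho)\to0$, and let $\Lambda\to\infty$ slowly enough.

Write $A=A_d$, $u^*=u_d^*$ and $W=b(r_*-r)\ge0$. Then $A=d\Delta-W+(r_*-\lambda_d)b$, so $0\le e^{tA}f\le e^{b_+\delta t}e^{td\Delta}f$ for $f\ge0$. Since $u^*=e^{A/\delta}u^*$ and $\int Au^*=0$, we obtain
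\[
\|u^*\|_\infty\le C(\delta/d)^{N/2}\le Ce^{N\Lambda/2},\qquad\int_\Omega Wu^*\le C\delta .
\]

Set $j(t)=\langle c,e^{tA}(Wu^*)\rangle$. We show that
\begin{equation}\label{eq:j}
\int_0^\infty ye^{-yt}j(t)\dd t\le C\delta\Lambda\qquad\text{for all }y>0 .
\end{equation}
For $y\ge2b_+\delta$, this follows from $j(t)\le C\delta e^{b_+\delta t}$. For $y<2b_+\delta$, let $\Phi=u^*\log(\|u^*\|_\infty/u^*)\ge0$. Then $\langle c,\Phi\rangle\le C\Lambda$, and
\[
A\Phi=-d\Delta u^*-d|\nabla u^*|^2/u^*\le(b_+\delta-W)u^* .
\]
Hence $Wu^*\le b_+\delta u^*+(y-A)\Phi$. Applying $y(y-A)^{-1}$, we bound the integral in \eqref{eq:j} by $C\delta+Cy\Lambda$. This proves \eqref{eq:j}.

We have $|\beta|\le\omega(\rho)+CW/\rho$, and $e^{tA}$ is a contraction on $L^2$. Lemma~\ref{lem:complex}(1) with $n=N$ therefore yields, for $|\theta|=\Lambda^{-1/2}$,
\begin{equation}\label{eq:ray}
|\langle c,e^{(1+i\theta)tA}(\beta u^*)\rangle|\le C\bigl(\omega(\rho)+j(t)/\rho+e^{-\Lambda/2}\bigr).
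\end{equation}
Let $\RE z\ge0$ and $z\ne0$. Choose the sign of $\theta$ so that $\theta\IM z\le0$. Then $y:=\RE((1+i\theta)z)\ge|z|\Lambda^{-1/2}$, and
\[
(z-A)^{-1}=(1+i\theta)\int_0^\infty e^{-(1+i\theta)zt}e^{(1+i\theta)tA}\dd t .
\]
By \eqref{eq:param}--\eqref{eq:ray}, uniformly in $z$,
\begin{equation}\label{eq:small}
|z\langle c,(z-A)^{-1}(\beta u^*)\rangle|\le C\Lambda^{1/2}\bigl(\omega(\rho)+\delta\Lambda/\rho+e^{-\Lambda/2}\bigr)\to0 .
\end{equation}

Suppose that $\mathcal L_d\varphi=z\varphi$ with $\varphi\ne0$ and $\RE z\ge0$. If $z=0$, testing with $u^*$ gives $\langle c,\varphi\rangle=0$. Then $A\varphi=0$, so $\varphi$ is a multiple of $u^*$ and must vanish. Thus $z\ne0$ and, as in \cite{LCW,LX}, $1+\langle c,(z-A)^{-1}(bu^*)\rangle=0$. Since $b=b_*+\beta$, this reads
\[
z+\lambda_db_*=-z\langle c,(z-A)^{-1}(\beta u^*)\rangle .
\]
The left-hand side has modulus at least $\lambda_db_*$, which tends to $r_*b_*>0$. This contradicts \eqref{eq:small} for small $d$.
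\end{proof}

\section{Proof of global stability}\label{sec:global}

We now assume the hypotheses of Theorem~\ref{thm:global}. Let $\alpha\in(0,1)$ be a common H\"older exponent of $a,b,c$, and put
\[
\Lambda=|\log d|,\qquad\gamma=\alpha/13,\qquad\Omega_d=\{r_*-r\ge d^{\gamma/2}\},\qquad S(t)=\langle c,u(t)\rangle .
\]
The symbol $O(d^\infty)$ means $O(d^n)$ for every $n$. A \emph{limit solution} is a solution defined for all $t\in\mathbb R$ that lies in the omega-limit set of a positive solution. All estimates are uniform in $t$ and in the limit solution.

\subsection{Concentration of limit solutions}

\begin{lemma}\label{lem:apriori}
For small $d$, every positive solution is global and has a precompact orbit in $C(\overline\Omega)$. Every limit solution satisfies, for $t,y\in\mathbb R$,
\begin{gather}
|S(t)-r_*|\le d^\gamma,\qquad|S(t+y)-S(t)|\le Cd^{\gamma/3}|y|^{1/2},\label{eq:S}\\
C^{-1}\le\|u(t)\|\le Cd^{-N/2},\qquad u(t)=O(d^\infty)\ \text{ on }\Omega_d .\label{eq:u}
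\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Integrating \eqref{eq:model} gives a logistic inequality for $\int u$. Hence solutions are global and $S\le C$ for large $t$. For such $t$,
\begin{equation}\label{eq:unit}
C^{-1}e^{d\Delta}u(t)\le u(t+1)\le Ce^{d\Delta}u(t).
\end{equation}
Thus eventually $u\le Cd^{-N/2}$, and the orbit is precompact by parabolic regularity. Applying \eqref{eq:unit} and \eqref{eq:gauss} to $u_d^*$ gives $u_d^*\ge e^{-C/d}$. Consequently $I=\langle u_d^*,u\rangle$ satisfies
\[
I'=(\lambda_d-S)\langle bu_d^*,u\rangle\ge(\lambda_db_--e^{C/d}I)I,
\]
and $\liminf I\ge e^{-C/d}$. From now on, $u$ is a limit solution. Using \eqref{eq:unit} again, we have
\begin{equation}\label{eq:crude}
S\le C,\qquad e^{-C/d}\le u\le Cd^{-N/2}\qquad(t\in\mathbb R).
\end{equation}

\step2 We use a mollified form of the monotonicity argument of \cite{PB,BMP}. Put $\sigma=d^{\alpha/12}$. For $f\in C^\alpha(\overline\Omega)$, let $\widetilde f=e^{\sqrt d\,\Delta}f$. By \eqref{eq:gauss} and \eqref{eq:analytic}, $\|\widetilde f-f\|_\infty+d\|\Delta\widetilde f\|_\infty=O(\sigma^3)$. Hence
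\[
\frac{\mathrm d}{\mathrm dt}\langle\widetilde f,u\rangle=\langle f(a-bS),u\rangle+O(\sigma^3S).
\]
Set $\widetilde S=\langle\widetilde c,u\rangle$, $Q=\langle\widetilde{cb},u\rangle$ and $J=\langle\widetilde{ca},u\rangle-\widetilde SQ$. Then $\widetilde S'=J+O(\sigma^3)$, and
\[
J'=\langle c(a-bS)^2,u\rangle-QJ+O(\sigma^3Q)\ge-Q(J+C\sigma^3).
\]
As $J$ is bounded on $\mathbb R$ and $\inf Q>0$, it follows that $J\ge-C\sigma^3$. Therefore
\begin{equation}\label{eq:mono}
\langle cb(r-S),u\rangle\ge-C\sigma^3,\qquad S(t)\ge S(t-T)-C\sigma^3(1+T)\quad(T\ge0).
\end{equation}
The first inequality implies $S\le r_*+C\sigma^3$.

\step3 We bound $S$ from below. Let $\ell=(d/\sigma)^{1/2}$, so that $\ell^\alpha\le\sigma$. Given $x_1\in\overline\Omega$, choose a smooth $Z$ supported in $B_\ell(x_1)$ with $\|Z\|=1$ and $d\|\nabla Z\|^2\le C\sigma$. By \eqref{eq:picone},
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega Z^2\log u\ge b(x_1)(r(x_1)-S)-C\sigma .
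\]
Suppose that $u(t+1)\ge e^{-H}$ on $B_\ell(x_1)\cap\Omega$, where $H\ge\Lambda$. Since $\log u\le C\Lambda$, integration gives
\begin{equation}\label{eq:avg}
\frac1T\int_t^{t+T}S\ge r(x_1)-C\sigma-\frac{CH}T\qquad(T>0).
\end{equation}
By \eqref{eq:crude}, we may always take $x_1\in M$ and $H=C/d$.

There is a second choice. If $S(t)\ge\sigma$, then \eqref{eq:mono} gives $\langle cb(r-S(t)+\sigma),u(t)\rangle\ge\sigma^3$. Hence $u(t)$ has mass at least $\sigma^3/C$ on $\{r\ge S(t)-\sigma\}$. Some ball $B_\ell(x_1)$ centered in this set then carries mass at least $\sigma^3\ell^N/C$. By \eqref{eq:unit} and \eqref{eq:gauss}, we may take $H=C/\sigma$ for this $x_1$. Thus
\begin{equation}\label{eq:avg2}
\frac1T\int_t^{t+T}S\ge S(t)-C\sigma-\frac C{\sigma T}.
\end{equation}
This inequality is trivial if $S(t)<\sigma$.

Fix $t$ and let $F(T)=T^{-1}\int_{t-T}^tS$. The first choice in \eqref{eq:avg} gives $F(d^{-2})\ge r_*-C\sigma$. By \eqref{eq:avg2},
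\[
TF'(T)=S(t-T)-F(T)\le C\sigma+C/(\sigma T).
\]
Integrating $F'$ over $[\sigma^{-2},d^{-2}]$, we get $F(\sigma^{-2})\ge r_*-C\sigma\Lambda$. By \eqref{eq:mono}, $S(t)\ge F(\sigma^{-2})-C\sigma$. Together with Step~2, this proves $|S-r_*|\le d^\gamma$. The bounds for $\|u\|$ follow.

\step4 By \eqref{eq:analytic}, $\|e^{(\tau+y)d\Delta}c-e^{\tau d\Delta}c\|_\infty\le C(y/\tau)^{3/4}$ for $0<y,\tau\le1$. Since $(a-bS)u$ is bounded in $L^1$, Duhamel's formula started at $t-1$ gives $|S(t+y)-S(t)|\le C|y|^{3/4}$. Interpolation with the bound $2d^\gamma$ completes \eqref{eq:S}.

Finally, let $x_1\in\Omega_d$ and $k=b_-d^{\gamma/2}/2$. Then $a-bS\le-k$ for $|x-x_1|\le d^{1/4}$, so
\[
\partial_tu\le d\Delta u-ku+Cd^{-N/2}\mathbf 1_{\{|x-x_1|>d^{1/4}\}} .
\]
Duhamel's formula over a time $d^{-1/4}$, together with \eqref{eq:gauss}, yields
\[
u(t,x_1)\le Cd^{-N/2}\bigl(e^{-kd^{-1/4}}+d^{-1/4}e^{-d^{-1/4}/C}\bigr)=O(d^\infty).\qedhere
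\]
\end{proof}

\subsection{The Rayleigh quotient and a local estimate}

Fix a limit solution $u$. Put $\varepsilon=d+\omega(d^{\gamma/2})$. By \eqref{eq:log} and \eqref{eq:u},
\begin{equation}\label{eq:eta}
\eta:=\varepsilon\Lambda^{1/2}\to0\quad(d\to0),\qquad|\beta|\le\varepsilon+C\mathbf 1_{\Omega_d},\qquad\|\beta u\|\le2\varepsilon\|u\| .
\end{equation}
Define
\[
R(t)=\frac{\langle au,u\rangle-d\|\nabla u\|^2}{\langle bu,u\rangle},\qquad G=(d\Delta+a-Rb)u .
\]
For fixed $d$, parabolic regularity shows that $R$ is bounded and of class $C^1$. We have $\langle G,u\rangle=0$ and $\partial_tu=G+(R-S)bu$. Therefore
\begin{equation}\label{eq:norm}
(\log\|u\|)'=(R-S)(b_*+O(\varepsilon)),
\end{equation}
and
\begin{equation}\label{eq:R}
\langle bu,u\rangle R'=2\|G\|^2+2(R-S)\langle G,\beta u\rangle\ge\|G\|^2-4\varepsilon^2(R-S)^2\|u\|^2 .
\end{equation}
Our aim is to bound $\int(R-S)^2$ by $C\Lambda\int|R'|$, up to a constant. Since $\varepsilon^2\Lambda\to0$, the negative term in \eqref{eq:R} can then be absorbed.

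Let $L\ge1$. For $m>0$, call a time $t$ \emph{$m$-regular} if
\[
|S(t)-R(t)|\le m\qquad\text{and}\qquad|S(t+y)-S(t)|\le Lm^{3/2}|y|^{1/2}\quad\text{for }|y|\le1/m .
\]
By \eqref{eq:S}, all times are $m$-regular once $m$ is large enough, depending on $d$.

\begin{lemma}\label{lem:local}
There are $K,L\ge1$ such that the following holds for all small $d$. Let $m>0$, $t_0\in\mathbb R$ and $T_0=K\Lambda/m$. If every $t\in[t_0-T_0,t_0+T_0]$ is $2m$-regular and
\[
\int_{t_0-T_0}^{t_0+T_0}|R'|\le\frac mK,
\]
then $t_0$ is $m$-regular.
\end{lemma}

\begin{proof}
We choose first $L$, then $K$, and then the upper bound for $d$. The constants $C$ do not depend on $K$, $L$ or $m$. We may assume that $K\varepsilon\le1$, $L\eta\le1$ and $t_0=0$.

\step1 We freeze the equation at the level $R(0)$. Put $s=S-R(0)$. For $|t|\le T_0$, the hypotheses, \eqref{eq:norm} and \eqref{eq:u} give
\begin{equation}\label{eq:s}
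|s(t)|\le3m,\qquad\Bigl|\int_0^ts\Bigr|\le C\Lambda+C(m/K+\varepsilon m)T_0\le C\Lambda .
\end{equation}
By \eqref{eq:S} and \eqref{eq:s}, $|s(0)|\le2d^\gamma+Cm/K$. If $m\ge d^{\gamma/9}$, this bound and \eqref{eq:S} show that $0$ is $m$-regular. We therefore assume that $m<d^{\gamma/9}$.

Define
\[
w(t)=u(t)\exp\Bigl(b_*\int_0^ts\Bigr),\qquad Y=\langle c,w\rangle,\qquad X=\log Y=\log S+b_*\int_0^ts .
\]
For $|t|\le T_0$, we have $\|w\|\le d^{-C}$, $|X|\le C\Lambda$, and $w=O(d^\infty)$ on $\Omega_d$. Moreover,
\[
\partial_tw=Bw+fw,\qquad B=d\Delta+a-R(0)b-3m|\beta|,\qquad f=3m|\beta|-\beta s .
\]
Here $0\le f\le6m|\beta|$. In particular, $e^{\tau B}w(t)\le w(t+\tau)$ when $-T_0\le t\le t+\tau\le T_0$.

We use two abbreviations. First, $\overline w(t)$ denotes an average of $w(t+\cdot)$ against a probability measure on $[-C/m,C/m]$. The measure may change from line to line. Thus $e^{\tau B}\overline w(t)\le\overline w(t+\tau)$, and by \eqref{eq:s},
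\begin{equation}\label{eq:Y}
C^{-1}\le\langle c,\overline w(t)\rangle\le C\qquad(|t|\le6/m).
\end{equation}
Second, $\mathcal O(\rho)$ denotes a nonnegative function whose $L^2$ norm is $O(\rho)$.

Let $|t|\le T_0/4$, $0\le\tau\le T_0/6$ and $0\le h\le2\overline w(t)$. The spectral theorem gives
\begin{equation}\label{eq:interp}
\|e^{\tau B}h\|\le\|h\|^{2/3}\|e^{3\tau B}h\|^{1/3}\le d^{-C}\|h\|^{2/3}.
\end{equation}
Apply this to $h=\mathbf 1_{\Omega_d}\overline w(t)$ and recall that $\varepsilon\ge d$. For every fixed $n$, we obtain
\begin{equation}\label{eq:beta}
e^{\tau B}\bigl(|\beta|\overline w(t)\bigr)\le\varepsilon\bigl(\overline w(t+\tau)+\mathcal O(d^n)\bigr).
\end{equation}

\step2 We derive a smoothing estimate. Put $T_1=\Lambda^{1/2}/m$, and let $0<y\le1/m$. Suppose that $g\in C(\overline\Omega)$, $|t|\le2T_1$, $\mathcal A>0$, $n\ge0$, and
\begin{equation}\label{eq:hyp}
e^{\tau B}|g|\le\mathcal A\bigl(\overline w(t+\tau)+\mathcal O(d^n)\bigr)\qquad(0\le\tau\le6T_1).
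\end{equation}
We claim that, for $j=1,2$ and $0<\tau\le2T_1$,
\begin{equation}\label{eq:smooth}
|(e^{yB}-I)^je^{\tau B}g|\le C_n\mathcal A\min\Bigl\{1,\frac{\Lambda^{1/2}y}\tau\Bigr\}^j\bigl(\overline w(t+\tau)+\mathcal O(d^n)\bigr).
\end{equation}
With $1$ in place of the minimum, this is immediate from \eqref{eq:hyp}. For the other bound, write $(e^{yB}-I)^je^{\tau B}g$ as $y^j$ times an average of $\partial_z^je^{zB}g$ over $z\in[\tau,\tau+2y]$. Use Cauchy's formula on circles of radius $\tau/(2\Lambda^{1/2})\le1/m$. On these circles,
\[
|\IM z|\le\Lambda^{-1/2}\RE z,\qquad|\RE z-\tau|\le3/m,\qquad2\RE z\le6T_1 .
\]
Lemma~\ref{lem:complex}(1) applies there with $T=\RE z$ and $V\le\mathcal Ad^{-C}$. Using it with $n+C$ in place of $n$, and then using \eqref{eq:hyp}, we obtain \eqref{eq:smooth}.

\step3 We improve the H\"older bound for $S$. Write $D_y\phi(t)=\phi(t+y)-\phi(t)$. For $|t|\le T_1$, Duhamel's formula gives
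\begin{align*}
D_yw(t)={}&(e^{yB}-I)e^{T_1B}w(t-T_1)+\int_0^{T_1}(e^{yB}-I)e^{\tau B}(fw)(t-\tau)\dd\tau\\
&+\int_0^ye^{\tau B}(fw)(t+y-\tau)\dd\tau .
\end{align*}
Condition \eqref{eq:hyp} holds for $w$ with $\mathcal A=1$. By \eqref{eq:beta}, it holds for $fw$ with $\mathcal A=6\varepsilon m$. The three terms are thus bounded by $C_n(\overline w(t)+\mathcal O(d^n))$ times $my$, $\eta my\log(e/(my))$ and $\varepsilon my$, respectively. Hence
\[
|D_yw(t)|\le C_n(my)^{3/4}\overline w(t)+h,\qquad\|h\|\le C_nd^n(my)^{3/4},
\]
and we may take $0\le h\le w(t)+w(t+y)$. Fix $n$ large in terms of the exponent $C$ in \eqref{eq:interp}. Then
\begin{equation}\label{eq:h}
\|e^{\tau B}h\|\le d\,(my)^{1/2}\qquad(0\le\tau\le6T_1).
\end{equation}

Next, $D_yw$ solves $(\partial_t-B)D_yw=g$, where
\[
g(t)=f(t+y)D_yw(t)-\beta w(t)D_ys(t).
\]
Using $2m$-regularity twice, we have $|D_ys|\le4Lm(my)^{1/2}$. Therefore
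\[
|g(t)|\le CLm(my)^{1/2}|\beta|\overline w(t)+Cmh .
\]
By \eqref{eq:beta} and \eqref{eq:h}, $g(t)$ satisfies \eqref{eq:hyp} for $|t|\le T_1$, with $n=0$ and $\mathcal A=CL\varepsilon m(my)^{1/2}$. For $|t|\le3/m$,
\begin{align*}
D_y^3w(t)={}&(e^{yB}-I)^2e^{(t+T_1)B}D_yw(-T_1)+\int_0^{t+T_1}(e^{yB}-I)^2e^{\tau B}g(t-\tau)\dd\tau\\
&+\int_0^{2y}e^{\tau B}g(t+2y-\tau)\dd\tau-2\int_0^ye^{\tau B}g(t+y-\tau)\dd\tau .
\end{align*}
In the first term we use only $|D_yw(-T_1)|\le2\overline w(-T_1)$. Pairing with $c$, and applying \eqref{eq:smooth} and \eqref{eq:Y}, we find
\[
|D_y^3Y(t)|\le C(my)^2+C\mathcal A\Lambda^{1/2}y\le C(1+L\eta)(my)^{3/2}\le C(my)^{3/2}.
\]

We use the classical description of H\"older spaces by differences \cite[Chapters~2 and~6]{DL}: if $\phi\in C([-3,6])$, $|\phi|\le1$, and $|D_y^3\phi(t)|\le y^{3/2}$ for $|t|\le3$ and $0<y\le1$, then $\|\phi\|_{C^{1,1/2}([-3,3])}\le C$. Apply it to a multiple of $Y(\cdot/m)$. In view of \eqref{eq:Y},
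\[
|X'(t+y)-X'(t)|\le Cm^{3/2}|y|^{1/2}\qquad(|t|,|y|\le1/m).
\]
Since $X'=(\log S)'+b_*s$, the function $P(t)=\log S(t+y)-\log S(t)$ satisfies
\[
P'+q(t)P=X'(t+y)-X'(t)\qquad\text{with }q\ge b_*r_*/2 .
\]
Integration over $[-1/m,0]$ gives
\[
|S(y)-S(0)|\le C\bigl(1+Le^{-b_*r_*/(2m)}\bigr)m^{3/2}|y|^{1/2}.
\]
We now fix $L=2C$. As $m<d^{\gamma/9}$, it follows for small $d$ that
\begin{equation}\label{eq:holder}
|S(y)-S(0)|\le Lm^{3/2}|y|^{1/2}\qquad(|y|\le1/m).
\end{equation}

\step4 We show that $X$ is almost convex. Let $|t|\le T_0/20$ and $0<y\le T\le T_0/20$. For $|t'-t|\le T$, put
\[
Y_0(t')=\langle c,e^{(t'-t+2T)B}w(t-2T)\rangle .
\]
On $[t-2T,t']$, the function $I(\xi)=\langle c,e^{(t'-\xi)B}w(\xi)\rangle$ goes from $Y_0(t')$ to $Y(t')$. By \eqref{eq:beta},
\[
0\le I'\le6\varepsilon m\bigl(I+O(d^\infty)\bigr).
\]
Since $18\varepsilon mT\le\Lambda$, Gronwall's inequality gives $Y_0\ge dY-O(d^\infty)\ge d^C$. Hence $I'\le12\varepsilon mI$, and
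\[
0\le X-\log Y_0\le36\varepsilon mT\qquad\text{on }[t-T,t+T].
\]
On this interval, Lemma~\ref{lem:complex}(2) gives $(\log Y_0)''\ge-C\Lambda/T^2$. Consequently
\[
X(t+y)+X(t-y)-2X(t)\ge-C\Lambda y^2/T^2-C\varepsilon mT .
\]
Given $0<y\le T_0/20$, choose $T=\min\{T_0/20,(\Lambda y^2/(\varepsilon m))^{1/3}\}$. Then $T\ge y$ because $K\varepsilon\le1$, and we obtain
\begin{equation}\label{eq:convex}
X(t+y)+X(t-y)-2X(t)\ge-C(\eta my)^{2/3}-C\Lambda y^2/T_0^2 .
\end{equation}

\step5 It remains to prove $|s(0)|\le m$. Let $E_\pm(y)=(X(\pm y)-X(0))/y$. By \eqref{eq:convex} with $t=\pm y$,
\[
E_\pm(y)\le E_\pm(2y)+Cm\eta^{2/3}(my)^{-1/3}+C\Lambda y/T_0^2 .
\]
Start from $y_0=1/(K^2m)$, and double $y$ until it first exceeds $T_0/20$. At that point $|E_\pm|\le C\Lambda/T_0=Cm/K$. Summing the two geometric series, we get
\[
E_\pm(y_0)\le Cm\bigl(K^{-1}+(K\eta)^{2/3}\bigr).
\]
On the other hand, the definition of $X$, \eqref{eq:s} and \eqref{eq:holder} give
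\[
E_\pm(y_0)=\pm b_*s(0)+O(K^2m^2)+O(Lm/K).
\]
Therefore $|s(0)|\le Cm\bigl(L/K+(K\eta)^{2/3}+K^2m\bigr)$. This is at most $m$ if $K$ is large and $d$ is small. Together with \eqref{eq:holder}, it shows that $0$ is $m$-regular.
\end{proof}

\subsection{Convergence}

We combine a doubling argument of the type used in \cite{PQS} with a partition of the time axis like the one in \cite{Wei}.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Fix a positive solution, and let $u$ be a limit solution in its omega-limit set. Put $\mu=|S-R|$. We first show that, whenever $\mu(t)>0$,
\begin{equation}\label{eq:doubling}
\int_{J_t}|R'|>\frac{\mu(t)}{2K},\qquad J_t=\Bigl\{t':|t'-t|\le\frac{4K\Lambda}{\mu(t)}\Bigr\}.
\end{equation}
Suppose not, and put $m=\mu(t)/2$. The time $t_0=t$ is not $m$-regular. By induction, Lemma~\ref{lem:local} provides times $t_k$ that are not $2^km$-regular, with $|t_{k+1}-t_k|\le2^{-k}K\Lambda/m$. Here all the intervals used lie in $J_t$. For large $k$, however, every time is $2^km$-regular. This proves \eqref{eq:doubling}.

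Let $T>0$. Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_k$ such that $|I_j|\int_{I_j}|R'|\le\Lambda$, with equality for $j<k$. Suppose that $J_t\subset[0,T]$. Then either $J_t$ contains some $I_j$, or it is covered by at most two of them. In the second case, it meets an $I_j$ with $\int_{I_j}|R'|\ge\mu(t)/(4K)$. In both cases,
\[
|I_j|+\dist(t,I_j)\le12K\Lambda/\mu(t).
\]
If $j=k$, the left-hand side is at least $T-t$. Including the case $J_t\not\subset[0,T]$, we see that each $t\in(0,T)$ satisfies
\[
\mu(t)\le\frac{12K\Lambda}{\min\{t,T-t\}}\qquad\text{or}\qquad
\mu(t)^2\le\sum_{j<k}\frac{(12K\Lambda)^2}{(|I_j|+\dist(t,I_j))^2}.
\]
The function $\mu$ is bounded, and for $j<k$,
\[
\int_{\mathbb R}\frac{\mathrm dt}{(|I_j|+\dist(t,I_j))^2}=\frac3{|I_j|}=\frac3\Lambda\int_{I_j}|R'| .
\]
Hence, with $C_d$ independent of $T$,
\[
\int_0^T\mu^2\le C_d+C\Lambda\int_0^T|R'| .
\]
Since $R$ is bounded, \eqref{eq:R} gives
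\[
\int_0^T|R'|\le C_d+C\varepsilon^2\int_0^T\mu^2 .
\]
As $\varepsilon^2\Lambda=\eta^2\to0$, these two inequalities imply $\int_0^\infty\mu^2<\infty$ for small $d$. By \eqref{eq:R}, $\int_0^\infty\|G\|^2<\infty$ as well. Thus $\int_0^\infty\|\partial_tu\|^2<\infty$.

Along some sequence of times, $\partial_tu\to0$ in $L^2$ and $u$ converges uniformly. The limit is a nonnegative steady state, and it is nonzero by \eqref{eq:S}. It therefore equals $u_d^*$, so $u_d^*$ belongs to the omega-limit set of the original solution.

Since $r$ is H\"older continuous, $(\mathrm H_{\log})$ holds, and $u_d^*$ is linearly stable by Theorem~\ref{thm:linear}. By elliptic regularity, $\mathcal L_d$ has the same eigenvalues on $C(\overline\Omega)$ as on $L^2(\Omega)$. The principle of linearized stability \cite[Theorem~5.1.1]{Hen} shows that $u_d^*$ is locally exponentially stable in $C(\overline\Omega)$. The original solution enters every neighborhood of $u_d^*$, and hence converges to it exponentially.
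\end{proof}

\section{Instability for fixed coefficients}\label{sec:unstable}

In this section $\Omega=(0,1)$.

\subsection{Growth profiles with one maximum point}

We insert $n$ narrow peaks into a plateau of $r$, with $d$ exponentially small in $n$. The diffusion associated with the steady state drifts across these peaks with fluctuations of order $n^{1/2}$. It therefore passes coherently through about $n^{1/2}$ oscillations of $b$, and an amplitude of order $n^{-1/2}$ suffices to create an unstable eigenvalue. The precise statement is as follows.

\begin{lemma}\label{lem:insert}
There is an absolute constant $C_0$ with the following property. Let $r,b$ be positive Lipschitz functions on $[0,1]$, and let $I\subset(0,1)$ be a nondegenerate compact interval on which $r=\max r$ and $b=1$. For any $\iota,\alpha\in(0,1)$, there are $d\in(0,\iota)$ and positive Lipschitz functions $\widetilde r,\widetilde b$, equal to $r,b$ outside $I$, such that:
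\begin{enumerate}
\item $\|\widetilde r-r\|_{C^{0,1}}+\|\widetilde b-b\|_{C^\alpha}\le\iota$ and $\|\widetilde b-b\|_\infty\le C_0|\log d|^{-1/2}$;
\item $\widetilde r\le\max\widetilde r-2d$ outside $I$ and on $\supp(\widetilde b-b)$, and $\widetilde r$ attains its maximum on a nondegenerate interval;
\item for the coefficients $(\widetilde b\widetilde r,\widetilde b,1)$ and the rate $d$, the positive steady state is linearly unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are absolute, and the integer $n$ is large in terms of $r,b,I,\iota,\alpha$. Put
\[
\lambda=\max r,\qquad h=\frac{|I|}{4n},\qquad\kappa=4^{-n},\qquad d=e^{-C_1n},
\]
where $C_1$ is chosen in Step~4. The other constants do not depend on $C_1$. We use the variable $s=(x-x_I)/h$, where $x_I$ is the midpoint of $I$, and primes denote $\partial_s$. Then $I=[-2n,2n]$, and $\Omega=(s_-,s_+)$ has length $1/h$.

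\step1 We prescribe the steady state. Let $\varphi(s)=\max\{1-s^2,0\}^4$. Then $\varphi\in C^3$ and $-\varphi''\le8\varphi$, with equality at $0$. Set
\[
\psi_0(s)=\kappa2^{s/2}+\sum_{j=1}^n4^j\varphi(8^j(s-j)).
\]
Let $\psi_\pm$ solve $dh^{-2}\psi''+b(r-\lambda)\psi=0$ with $\psi_\pm'(s_\pm)=0$, normalized by $\psi_-(0)=\psi_0(0)$ and $\psi_+(n+1)=\psi_0(n+1)$. Since $r\le\lambda$, both functions are positive, $\psi_-$ is nondecreasing, and $\psi_+$ is nonincreasing. They are affine on $I$, so positivity gives $|\psi_-'|\le\psi_-(0)/(2n)$ and $|\psi_+'|\le\psi_+(n+1)/(n-1)$ there.

Using fixed smooth cutoffs on $[-1,0]$ and $[n+1,n+2]$, we join these functions into a positive function $\psi$ with
\[
\psi=\psi_-\text{ on }[s_-,-1],\qquad\psi=\psi_0\text{ on }[0,n+1],\qquad\psi=\psi_+\text{ on }[n+2,s_+].
\]
Then $\|\psi''/\psi\|_{C^1(I)}\le e^{Cn}$, and
\begin{equation}\label{eq:peaks}
-\frac{\psi''}\psi\le C\,64^{3n/4}\quad\text{on }[-2n,3n/4],\qquad-\frac{\psi''(n)}{\psi(n)}\ge64^n .
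\end{equation}
Define
\[
\mathcal GF=\kappa^{-2}\psi^{-2}(\psi^2F')',\qquad\nu(F)=\int\psi F\dd s\Big/\int\psi\dd s .
\]
We have $\int\psi\dd s\ge1/C$, and $\psi\le C\kappa2^{n/2}$ outside $[0,n+1]$. Hence the probability measure $\nu$ satisfies
\begin{equation}\label{eq:tail}
\nu([j,s_+])\le C2^{-j}\qquad(0\le j\le n).
\end{equation}

\step2 We introduce two auxiliary functions. Let $\chi(s)=\chi_0(s/n)$, where $\chi_0\in C_c^\infty(-3/4,3/4)$ is fixed, $0\le\chi_0\le1$, and $\chi_0=1$ on $[-1/2,1/2]$. Let $\xi$ and $\zeta$ vanish at $s_-$ together with their first derivatives, and solve
\[
\mathcal G\xi=1,\qquad\mathcal G\zeta=\kappa^{-2}(\xi')^2+n(1-\chi).
\]
With $P(s)=\int_{s_-}^s\psi^2$, this means
\[
\xi'=\frac{\kappa^2P}{\psi^2},\qquad\zeta'=\frac{\kappa^2}{\psi^2}\int_{s_-}^s\bigl(P\xi'+n(1-\chi)\psi^2\bigr).
\]
For $s\le0$, we have $P\le C\psi^2/h$. Thus $\xi'\le C\kappa^2/h$ and $\zeta'\le(\xi+n)\xi'$ there. It follows that $\xi(0)$, $\zeta(0)$ and $(\xi(0)+n)P(0)$ are at most $1$.

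For $0\le s\le n$, we have $P\le C2^s$ and $\psi^2\ge\kappa^22^s$. Hence $\xi'\le C$ on $[s_-,n]$, and then $\zeta'\le C$ on $[0,n/2]$. On $[j+\frac14,j+\frac34]$ with $1\le j<n$, we have $\psi^2=\kappa^22^s$ and $P\ge2^s/C$, so $\xi'\ge1/C$. Therefore, on $[s_-,n/2]$,
\begin{equation}\label{eq:xi}
0\le\xi\le C\max\{1,s\},\qquad0\le\zeta\le C(1+\xi),\qquad\xi(n/2)\ge n/C .
\end{equation}

\step3 We establish the resonance. By \eqref{eq:xi}, we can fix $C_2$ such that $C_2(1+\xi)-\zeta$ is nonnegative on $[s_-,n/2]$ and at least $2n$ at $s=n/2$. Put
\[
k=n^{-1/2},\qquad y=8C_2/n,\qquad z=y+ik,\qquad F_\pm=(z-\mathcal G)^{-1}(\chi e^{\pm ik\xi}),
\]
where the resolvent carries Neumann conditions at $s_\pm$. We use Kato's inequality $(y-\mathcal G)|F|\le|(z-\mathcal G)F|$. With the maximum principle, it gives $y|F_\pm|\le1$. Let
\[
E_\pm=yF_\pm-\frac y{z\mp ik}e^{\pm ik\xi},\qquad\Psi=\frac1n\Bigl(C_2\bigl(1+\xi+y^{-1}\bigr)-\zeta\Bigr).
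\]
Then $|E_\pm|\le2\le\Psi(n/2)$. On $[s_-,n/2]$,
\[
|(z-\mathcal G)E_\pm|\le y(1-\chi)+k^2\kappa^{-2}(\xi')^2\le\frac1n\mathcal G\zeta\le(y-\mathcal G)\Psi .
\]
Both $E_\pm$ and $\Psi$ satisfy the Neumann condition at $s_-$, so $|E_\pm|\le\Psi$ on this interval. By \eqref{eq:tail} and \eqref{eq:xi}, $\nu(|E_\pm|)\le\frac18+o(1)$ and $\nu(e^{ik\xi})\to1$ as $n\to\infty$. Also $z-ik=y$ and $y/(z+ik)\to0$. For large $n$, we conclude that
\begin{equation}\label{eq:res}
|y\nu(F_+)-1|+|y\nu(F_-)|\le\tfrac12 .
\end{equation}

\step4 We choose the coefficients. Let $F_0=(z-\mathcal G)^{-1}b$ and $\tau=d\kappa^2/h^2$. The operator $\mathcal G$ is self-adjoint and nonpositive in $L^2(\psi^2\dd s)$, and $b=1$ on $I$. By the Cauchy--Schwarz inequality,
\[
y\,|\nu(F_0)-1/z|\le Ch^{-1/2}\|(b-1)\psi\|_{L^2(\mathrm ds)}\le C\|b-1\|_\infty\,\kappa2^{n/2}/h\le1/n .
\]
Thus $y|\nu(F_0)+\tau/\lambda|\le Cn^{-1/2}$. By \eqref{eq:res}, the real-linear map $p\mapsto py\nu(F_+)+\overline py\nu(F_-)$ on $\mathbb C$ has an inverse of norm at most $2$. Hence there is $p\in\mathbb C$ with $|p|\le Cn^{-1/2}$ such that
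\[
F=F_0+pF_++\overline pF_-\qquad\text{satisfies}\qquad\lambda\nu(F)=-\tau .
\]
On $I$, define
\[
\widetilde b=1+2\chi\RE(pe^{ik\xi}),\qquad\widetilde r=\lambda-\frac{d\,\psi''}{h^2\,\widetilde b\,\psi}.
\]
These functions agree with $b$ and $r$ near the ends of $I$, and we extend them by $b$ and $r$. Then $d\,\partial_x^2\psi+\widetilde b(\widetilde r-\lambda)\psi=0$ in $\Omega$. So the steady state $u^*$ is the multiple of $\psi$ with $\int_0^1u^*\dd x=\lambda$. Since $(z-\mathcal G)F=\widetilde b$,
\[
\mathcal L_d(u^*F)=u^*\bigl(\tau\mathcal GF-\lambda\widetilde b\,\nu(F)\bigr)=\tau z\,u^*F .
\]
As $\RE(\tau z)>0$, assertion (3) holds.

We have $|\widetilde b-b|\le Cn^{-1/2}$ and $|\partial_x(\widetilde b-b)|\le C/(nh)=C/|I|$. Hence $\|\widetilde b-b\|_{C^\alpha}\to0$ as $n\to\infty$. Moreover, $\|\widetilde r-r\|_{C^{0,1}}\le de^{Cn}$. Choosing $C_1$ larger than this last constant $C$ gives (1).

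By \eqref{eq:peaks}, $\widetilde r\le\max\widetilde r-3d$ outside $I$ and on $\supp\chi$. Finally, replace $\widetilde r$ by $\min\{\widetilde r,\max\widetilde r-\iota'\}$ with $0<\iota'<d$. This preserves (1) and gives (2). For fixed $d$, the principal eigenpair depends continuously on the coefficients in the uniform norm. Small changes of the coefficients thus give small bounded perturbations of $\mathcal L_d$, and linear instability is an open condition. Hence (3) persists if $\iota'$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Start with $r_0=b_0=1$, $I_0=[\frac14,\frac34]$ and $\iota_1=\frac18$. For $k\ge1$, apply Lemma~\ref{lem:insert} to $(r_{k-1},b_{k-1},I_{k-1})$ with $\iota=\iota_k$ and $\alpha=k/(k+1)$. Denote the result by $(r_k,b_k,d_k)$.

Choose a nondegenerate compact interval $I_k$, of length at most $2^{-k}$, on which $r_k$ is maximal. By assertion (2) of the lemma, $I_k\subset I_{k-1}$ and $b_k=1$ on $I_k$. Then choose $\iota_{k+1}\le d_k/4$ so small that instability at the rate $d_k$ persists under uniform perturbations of $r_k$ and $b_k$ of size $2\iota_{k+1}$. Note that $\iota_{k+1}\le\iota_k/4$.

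The $r_k$ converge in $C^{0,1}$ to a positive function $r$. The $b_k$ converge to a positive function $b$ in every $C^\alpha$ with $\alpha<1$. Set $a=br$. Since $\|r-r_k\|_\infty$ and $\|b-b_k\|_\infty$ are at most $2\iota_{k+1}\le d_k/2$, every $u^*_{d_k}$ is linearly unstable.

Furthermore, $r\le r_*-d_k$ outside $I_{k-1}$ and on $\supp(b_k-b_{k-1})$. Hence $M$ is the single point $\bigcap_kI_k$. The sets $\{b_k\ne b_{k-1}\}\subset I_{k-1}\setminus I_k$ are disjoint, and $b=1$ outside their union. On the $k$-th set, $d_k\le r_*-r\le\frac12$, so
\[
|b-1|\le C_0|\log d_k|^{-1/2}\le C_0|\log(r_*-r)|^{-1/2}.
\]
Thus $\omega(\rho)\le C_0|\log\rho|^{-1/2}$ for $0<\rho<1$.
\end{proof}

\subsection{Nonconstant sensitivity on the maximum set}

The last example uses the mechanism of the thermostat model of Guidotti and Merino \cite{GM}: the feedback is measured at one end of the interval and acts at the other.

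\begin{proof}[Proof of Proposition~\ref{prop}]
Along the ray $\arg z=\pi/4$, the argument of $\sqrt z/\sinh\sqrt z$ is unbounded. Hence this function takes a negative value $-\mu$ at some point $z_0$ of the ray. Let
\[
a=b=ne^{-nx},\qquad c=\mu+ne^{-n(1-x)},\qquad H_n(z)=\langle c,(z-\partial_x^2)^{-1}b\rangle .
\]
As $n\to\infty$, $b$ and $c-\mu$ converge weakly to Dirac masses at $0$ and $1$. The formula for the Neumann Green function therefore gives
\[
H_n(z)\to\frac1{\sqrt z\,\sinh\sqrt z}+\frac\mu z
\]
locally uniformly in $\RE z>0$. The limit is nonconstant and vanishes at $z_0$. By Hurwitz's theorem, we can fix $n$ such that $H_n$ is nonconstant and has a zero with positive real part.

Since $a=b$, we have $u_d^*\equiv1/\int_0^1c$ and $A_d=d\,\partial_x^2$. By the open mapping theorem, the equation $H_n(z)=-d\int_0^1c$ has a root $z$ with $\RE z>0$ for every small $d$. Then $(z-\partial_x^2)^{-1}b$ is an eigenfunction of $\mathcal L_d$ with eigenvalue $dz$.
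\end{proof}

\end{document}
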